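\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bfa}{\mathbf a}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Span}{\operatorname{Span}}

\title{Kazhdan--Lusztig cells for non-obtuse Coxeter groups}
\author{Claude}
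\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the one-sided Kazhdan--Lusztig cells and Lusztig's $\bfa$-function, with equal parameters, for every Coxeter group of finite rank that has no standard parabolic subgroup of type $(2,3,m)$ with $3\le m<\infty$. These ``non-obtuse'' groups include all even Coxeter groups. We prove that $\bfa(w)$ is the largest length of a factor of $w$ that is the longest element $w_J$ of a finite standard parabolic subgroup. It follows that every two-sided cell meets a finite parabolic subgroup, as conjectured by Lusztig. We show that each right cell has a unique minimal element in the weak order, that this element has the form $xw_J$, and that the distinguished involution of the cell is $xw_Jx^{-1}$. In particular, the one-sided cells are connected. For an arbitrary Coxeter group of finite rank, we prove Lusztig's conjecture for the cells of $\bfa$-value at most $3$.
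\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank. Green and Xu \cite{GX2roots} introduced \emph{$2$-roots}, which are symmetrized products of orthogonal roots, with the motivation of understanding the Kazhdan--Lusztig basis elements of $\bfa$-value $2$. Their theory uses the fact that, in type $Y_{a,b,c}$, any two orthogonal real roots can be moved to two orthogonal simple roots \cite[Proposition 3.3]{GX2roots}. There is a parallel fact for cells. If $W$ has finitely many elements of $\bfa$-value $2$, then each cell of $\bfa$-value $2$ is governed by a product of two commuting generators, and the one-sided cells are parametrized by certain short elements called \emph{stubs} \cite{GXcells}.

The general question behind these facts is whether all the cells of an infinite Coxeter group come from its finite parabolic subgroups. Lusztig \cite[13.12]{LusBook} conjectured that they do: every two-sided cell of $W$ should meet a finite standard parabolic subgroup. He had proved this for affine Weyl groups, using unipotent classes \cite{LusIV}. He also conjectured, originally for affine Weyl groups, that one-sided cells are connected subsets of the Cayley graph \cite{Asai}. Belolipetsky and Gunnells \cite{BG} proposed that the $\bfa$-function and the distinguished involutions can be read off from the factors of an element that lie in finite parabolic subgroups.

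In this paper, we prove all of these statements for a large class of groups. We call $W$ \emph{non-obtuse} if there are no $r,s,t\in S$ with
\[
m_{rt}=2,\qquad m_{rs}=3,\qquad 3\le m_{st}<\infty .
\]
The name reflects the fact that three walls of such a group never bound an obtuse triangle (Proposition \ref{prop:obtuse}). The class contains every group in which no $m_{st}$ equals $3$, and hence every even Coxeter group. It also contains every group in which no $m_{st}$ equals $2$. There is no restriction on the rank, or on the number of commuting factors in a finite parabolic subgroup.

For non-obtuse $W$, we prove (Theorem \ref{thm:a}) that
\[
\bfa(w)=\max\{\ell(w_J): W_J\text{ is finite and $w_J$ is a factor of }w\},
\]
and that every two-sided cell contains some $w_J$. Borrowing the terminology of Green and Xu, we call $w$ a \emph{stub} if every proper prefix of $w$ has a smaller $\bfa$-value than $w$. We prove that each right cell contains exactly one stub, which is a prefix of every element of the cell (Theorem \ref{thm:stubs}). The stub has the form $xw_J$, and the distinguished involution of the cell is $xw_Jx^{-1}$ (Theorem \ref{thm:duflo}). The one-sided cells can therefore be found from reduced words alone.

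The closest earlier work concerns the two extremes of the class, and the groups of rank $3$. Belolipetsky \cite{Bel} studied the cells of right-angled groups, Xi \cite{Xi} bounded the $\bfa$-function for groups with complete Coxeter graph, and Xie \cite{Xie} determined the cells in both these cases. Gao and Xie \cite{GaoXie} treated the hyperbolic groups of rank $3$, including those of type $(2,3,m)$. The last two papers allow unequal parameters, which we do not. For groups with no label $3$, Li and Shi \cite{LiShi} proved the conjectured bound on the $\bfa$-function.

Xie's method is a descending induction on $\bfa$-values in quotients of the Hecke algebra. Ours is to let a stub act on its own cell module, and to compare the stub with its ``double'' $xw_Jx^{-1}$. This gives an upper bound for the $\bfa$-value of a stub in \emph{any} Coxeter group, in terms of a set of roots (Theorem \ref{thm:double}). The bound relies on positivity \cite{EW} and on a theorem of Chen and Hu \cite{CH}. The rest of the argument is about roots.

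We do not prove Lusztig's conjecture in general. The groups of type $Y_{a,b,c}$ contain $A_3$, so they are not non-obtuse. What we prove for them, and for all other Coxeter groups of finite rank, is that the conjecture holds for cells of $\bfa$-value at most $3$ (Theorem \ref{thm:small}).

Section \ref{sec:stubs} collects the results we quote and defines stubs. Section \ref{sec:double} proves the doubling bound, and Section \ref{sec:inv} applies it to small $\bfa$-values. Section \ref{sec:triangles} studies triangles of walls. Section \ref{sec:a} computes the $\bfa$-function, and Section \ref{sec:onesided} classifies the one-sided cells. We end with some comments on the remaining cases.

\section{Cells and stubs}\label{sec:stubs}

Throughout, $S$ is finite and $m_{st}$ is the order of $st$. Two generators are \emph{adjacent} if $m_{st}\ge3$. We write $\LL(g)$ and $\RR(g)$ for the left and right descent sets of $g\in W$. A subset $J\subseteq S$ is \emph{spherical} if $W_J$ is finite, and then $w_J$ is its longest element. If $g=g_1g_2g_3$ and the lengths add, we call $g_2$ a \emph{factor} and $g_1$ a \emph{prefix} of $g$. An element of $W_J$ has \emph{full support} if it lies in no $W_K$ with $K\subsetneq J$.

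Let $V$ be the reflection representation, with basis $\{\al_s\}_{s\in S}$. Its bilinear form is given by $(\al_s,\al_s)=2$ and $(\al_s,\al_t)=-c_{st}$, where $c_{st}=2\cos(\pi/m_{st})$, and $c_{st}=2$ if $m_{st}=\infty$. We write $|\la|^2=(\la,\la)$, which may be negative. We write $\la\ge0$ if $\la$ is a nonnegative combination of simple roots, and $\hgt(\la)$ for the sum of the coefficients of $\la$. Let $\Phi$ be the root system, let $V_J=\Span\{\al_s:s\in J\}$, and let $\Phi_J=\Phi\cap V_J$. The reflection in a root $\be$ is $\sigma_\be$. We set
\[
N(g)=\{\be\in\Phi^+: g\be<0\},
\]
and recall that $\ell(gg')=\ell(g)+\ell(g')$ if and only if $N(g)\cap N(g'^{-1})=\emptyset$. General references are \cite{BB,Hum}.

If $K$ is spherical, each $\la\in V$ decomposes as $\la=\la_K+\la^K$, with $\la_K\in V_K$ and $\la^K\perp V_K$. The vector $\la^K$ is the average of the $W_K$-orbit of $\la$. For $u\notin K$, the set $K\cup\{u\}$ is spherical if and only if $|\al_u^K|^2>0$.

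The Hecke algebra has standard basis $\{T_g\}$, where $T_s^2=1+(v-v^{-1})T_s$, and Kazhdan--Lusztig basis $\{C_g\}$, where $C_g\in T_g+\sum_{g'<g}v^{-1}\Z[v^{-1}]T_{g'}$. Write $C_xC_y=\sum_z h_{x,y,z}C_z$, and let $\bfa(z)=\max_{x,y}\deg h_{x,y,z}$. Our conventions for cells are those of \cite{LusBook}. The $h_{x,y,z}$ have nonnegative coefficients \cite{EW} and $\bfa$ is bounded \cite{CH}, so Lusztig's properties P1--P15 hold \cite[Chapter 15]{LusBook}. We need the following consequences.

\begin{theorem}[Lusztig]\label{thm:lusztig}
\leavevmode
\begin{itemize}
\item[\rm(i)] We have $\bfa(g)=\bfa(g^{-1})$, and $\bfa(w_J)=\ell(w_J)$ for spherical $J$.
\item[\rm(ii)] If $y\le_R z$, then $\bfa(y)\ge\bfa(z)$, with equality only if $y\sim_R z$. The same holds for $\le_L$. In particular, if $z$ is a factor of $y$, then $\bfa(z)\le\bfa(y)$.
\item[\rm(iii)] If $\deg h_{x,y,z}=\bfa(z)$, then $\bfa(x)=\bfa(y)=\bfa(z)$.
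\item[\rm(iv)] Each right cell contains a unique distinguished involution $d$. If $w\sim_R d$, then $\LL(w)=\LL(d)$ and $\deg h_{w,w^{-1},d}=\bfa(d)$. We have $\deg h_{x,d,d}=\bfa(d)$ if and only if $x=d$.
\end{itemize}
\end{theorem}

\begin{defn}
An element $w\in W$ is a \emph{stub} if $\bfa(w')<\bfa(w)$ for every proper prefix $w'$ of $w$. We always write a stub as $w=xw_Q$, where $Q=\RR(w)$ and $x$ is the shortest element of $wW_Q$.
\end{defn}

\begin{lemma}\label{lem:stub}
\leavevmode
\begin{itemize}
\item[\rm(i)] From any $g\in W$ one can reach a stub by deleting right descents one at a time, without leaving the right cell of $g$.
\item[\rm(ii)] If $w=xw_Q$ is a stub, $s\in Q$ and $u\notin Q$, then $w\al_u>0$ and $ws\al_u>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Theorem \ref{thm:lusztig} (ii). In (ii), we have $w\al_u>0$ because $u\notin\RR(w)$. If $u\in\RR(ws)$, then $C_{ws}$ occurs in $C_wC_u$. This gives $ws\le_R w$ and $\bfa(ws)\ge\bfa(w)$, a contradiction.
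\end{proof}

A set $X$ of positive roots is \emph{intersecting} if $|(\be,\be')|<2$ for all distinct $\be,\be'\in X$. Equivalently, the corresponding walls meet pairwise in the interior of the Tits cone. The next result is a rotated form of the main construction of \cite{CH}.

\begin{prop}[Chen, Hu]\label{prop:CH}
If some coefficient of $T_gT_{g'}$ in the standard basis has degree $p$, then $N(g)\cap N(g'^{-1})$ contains an intersecting set of size at least $p$.
\end{prop}

\begin{proof}
Write $T_xT_y=\sum_z f_{x,y,z}T_z$, and fix a reduced word $y=s_1\cdots s_r$. We have
\[
T_xT_y=\sum_I(v-v^{-1})^{|I|}T_{z_I},
\]
where $I=\{i_1<\dots<i_p\}$ runs over certain sets of positions, and $z_I$ is obtained from $xs_1\cdots s_r$ by omitting the letters in these positions. Let $F$ be the fundamental chamber, and put $x_j=xs_1\cdots s_{i_j-1}$. For each such $I\neq\emptyset$, \cite[Theorem 3.1]{CH} provides $p$ pairwise intersecting walls, each of which separates $x_1F$ from $x_ps_{i_p}F$ and does not separate $x_1F$ from $xyz_I^{-1}F$.

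The gallery from $xF$ to $xyF$ is minimal, so each of these walls separates $xyF$ from both $xF$ and $xyz_I^{-1}F$. Translating by $(xy)^{-1}$, we see that $N(y)\cap N(z)$ contains an intersecting set of size at least $\deg f_{x,y,z}$. Finally, $f_{g,g',z}=f_{z^{-1},g,g'^{-1}}$, since both are the value of the standard trace on $T_gT_{g'}T_{z^{-1}}$.
\end{proof}

\section{Doubling a stub}\label{sec:double}

In Section \ref{sec:double}, the group $W$ is arbitrary. We fix a stub $w=xw_Q$, and we let $k=\bfa(w)$ and let $d$ be the distinguished involution in the right cell of $w$.

Let $\mathbf c$ be the two-sided cell of $w$. The Hecke algebra acts on the cell module with basis indexed by $\mathbf c$, and $C_g$ acts by the matrix $(h_{g,y,z})_{z,y\in\mathbf c}$. We write $O(j)$ for any operator on this module whose matrix entries all have degree at most $j$. A product of an $O(i)$ and an $O(j)$ is an $O(i+j)$.

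\begin{lemma}\label{lem:degrees}
\leavevmode
\begin{itemize}
\item[\rm(i)] For all $g\in W$, we have $C_g=O(k)$ and $T_g=C_g+O(k-1)$.
\item[\rm(ii)] If $\bfa(g)\ne k$, then $T_g=O(k-1)$.
\item[\rm(iii)] The $(d,d)$ entry of $C_wC_{w^{-1}}$ has degree exactly $2k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the definition of $\bfa$ and the fact that $T_g\in C_g+\sum v^{-1}\Z[v^{-1}]C_{g'}$. Part (ii) then follows from Theorem \ref{thm:lusztig} (iii). The entry in (iii) is $\sum_z h_{w,w^{-1},z}h_{z,d,d}$, and has degree at most $2k$ by (i). The term with $z=d$ has degree $2k$, and by positivity it cannot cancel.
\end{proof}

\begin{prop}\label{prop:double}
With the sum taken over the elements $y\in W_Q$ of full support, we have
\[
\sum_y v^{\ell(y)}\,T_{xy}T_{x^{-1}}=C_wC_{w^{-1}}+O(2k-1).
\]
\end{prop}

\begin{proof}
For $K\subseteq Q$, let $n_K=\ell(w_K)$. Since $v^{n_K}C_{w_K}=\sum_{y\in W_K}v^{\ell(y)}T_y$, inclusion--exclusion shows that the left hand side equals
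\[
\sum_{K\subseteq Q}(-1)^{|Q\setminus K|}\,v^{n_K}\,T_xC_{w_K}T_{x^{-1}} .
\]
We have $C_{w_K}^2=\pi_KC_{w_K}$, where $\pi_K\in v^{n_K}(1+v^{-1}\Z[v^{-1}])$. Up to sign, the term indexed by $K$ is therefore
\[
(v^{n_K}/\pi_K)\,(T_xC_{w_K})(C_{w_K}T_{x^{-1}}),\qquad\text{where}\quad T_xC_{w_K}=\sum_{y\in W_K}v^{\ell(y)-n_K}T_{xy}.
\]
If $K\ne Q$, each $xy$ in this sum is a proper prefix of $w$, so $\bfa(xy)=\bfa(y^{-1}x^{-1})<k$. By Lemma \ref{lem:degrees} (ii), both factors are $O(k-1)$, and the term is $O(2k-2)$. If $K=Q$, the two factors are $C_w+O(k-1)$ and $C_{w^{-1}}+O(k-1)$, which completes the proof.
\end{proof}

\begin{theorem}\label{thm:double}
Let $w=xw_Q$ be a stub in a Coxeter group of finite rank. Then there exist $y\in W_Q$ of full support and an intersecting set $X\subseteq N(x)\cap N(xy)$ such that
\[
\bfa(w)\le\ell(y)+|X|.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:double} and Lemma \ref{lem:degrees} (iii), there is a $y$ of full support for which some matrix entry of $T_{xy}T_{x^{-1}}$ has degree at least $2k-\ell(y)$. Every $T_z$ is $O(k)$, so some coefficient of $T_{xy}T_{x^{-1}}$ in the standard basis has degree at least $k-\ell(y)$. Now apply Proposition \ref{prop:CH}.
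\end{proof}

\section{Inversion sets and small $\bfa$-values}\label{sec:inv}

The group $W$ is still arbitrary in Section \ref{sec:inv}. The first two results are familiar from the theory of the imaginary cone \cite{Dyer}; we include the short proofs.

\begin{lemma}\label{lem:imag}
Let $\la$ be a nonnegative combination of positive roots $\be_i$ that satisfy $(\la,\be_i)\le0$. Then $g\la\ge0$ for all $g\in W$.
\end{lemma}

\begin{proof}
We use induction on $\ell(g)$. The claim is clear if all the $g\be_i$ are positive. If $g\be_i<0$, then $g\sigma_{\be_i}$ is shorter than $g$, and $g\la=g\sigma_{\be_i}\la+(\la,\be_i)g\be_i\ge0$.
\end{proof}

\begin{cor}\label{cor:imag}
Let $g\in W$.
\begin{itemize}
\item[\rm(i)] Every nonzero nonnegative combination $\la$ of roots in $N(g)$ satisfies $|\la|^2>0$. In particular, $(\be,\be')>-2$ for all $\be,\be'\in N(g)$.
\item[\rm(ii)] If $K$ is spherical, $\be\in\Phi^+\setminus\Phi_K$ and $|\be^K|^2\le0$, then $g\be^K\ge0$.
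\end{itemize}
\end{cor}

\begin{proof}
For (i), minimize $|\la|^2$ over the convex combinations of $N(g)$. At a minimum, we have $(\la,\be)=|\la|^2$ for each root $\be$ that occurs in the combination. Since $\hgt(g\la)<0$, Lemma \ref{lem:imag} forces $|\la|^2>0$. For (ii), note that $\be^K$ is the average of the positive roots in $W_K\be$, and each of them has inner product $|\be^K|^2$ with $\be^K$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $w=xw_Q$ be a stub. Assume that whenever $u\notin Q$ and $Q\cup\{u\}$ is spherical, $u$ has at most two neighbours in $Q$, and these have no neighbours in $Q$. Then $x\be^Q\ge0$ for every positive root $\be$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $\be=\al_u$ with $u\notin Q$. If $Q\cup\{u\}$ is not spherical, we apply Corollary \ref{cor:imag} (ii). Otherwise, $\al_u^Q$ is equal to
\[
w_Q\al_u,\qquad \tfrac12(w_Q\al_u+w_Qs\al_u),\qquad\text{or}\qquad\tfrac12(w_Qs\al_u+w_Qs'\al_u),
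\]
according as the set of neighbours of $u$ in $Q$ is $\emptyset$, $\{s\}$ or $\{s,s'\}$. The claim now follows from Lemma \ref{lem:stub} (ii).
\end{proof}

\begin{theorem}\label{thm:small}
Let $W$ be any Coxeter group of finite rank, and suppose that $\bfa(g)\le3$. Then $g$ has a factor $w_J$ with $\ell(w_J)=\bfa(g)$, and $g$ lies in the two-sided cell of $w_J$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:stub} (i) and Theorem \ref{thm:lusztig} (ii), it suffices to show that a stub $w=xw_Q$ with $\bfa(w)\le3$ satisfies $\bfa(w)\le\ell(w_Q)$. We may assume that $\ell(w_Q)\le2$, so that $Q$ consists of at most two commuting generators. The only element of $W_Q$ of full support is $w_Q$. If $\be\in N(x)\cap N(xw_Q)$, then $2x\be^Q=x\be+xw_Q\be$ has negative height, contrary to Lemma \ref{lem:flat}. The set $X$ of Theorem \ref{thm:double} is therefore empty.
\end{proof}

\section{Triangles of walls}\label{sec:triangles}

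From now on, we assume that $W$ is non-obtuse. The aim of Section \ref{sec:triangles} is to prove Proposition \ref{prop:obtuse}, which turns this condition on the Coxeter graph into a condition on arbitrary triples of roots.

Each connected spherical diagram with at least three vertices contains a subdiagram of type $A_3$, $B_3$ or $H_3$. The components of a spherical subset of $S$ therefore have size $1$ or $2$. We call a set of roots \emph{connected} if it is not the union of two nonempty, mutually orthogonal subsets.

\begin{lemma}\label{lem:ranktwo}
A connected set of roots that spans a positive definite subspace $U$ is $W$-conjugate to a subset of $\Phi_D$, for some spherical $D$ with $|D|\le2$. In particular, $\dim U\le 2$.
\end{lemma}

\begin{proof}
The corresponding reflections generate a discrete subgroup of the compact group $O(U)$, which is therefore finite. A finite subgroup of $W$ is conjugate to a subgroup of a finite $W_J$ \cite[Proposition 1.3]{BH}, and a connected subset of $\Phi_J$ lies in a single component.
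\end{proof}

Fix $D=\{s,t\}$ with $3\le m=m_{st}<\infty$, and let $c=c_{st}$. Let $U$ be the set of generators outside $D$ that are adjacent to $s$ or $t$, and let $Z=S\setminus(D\cup U)$. For $u\in U$, put $(a,b)=(c_{us},c_{ut})$. Since $W$ is non-obtuse, after exchanging $s$ and $t$ if necessary, one of the following holds:
\[
a,b\ge1;\qquad\text{or}\qquad b=0\text{ and }a\ge\sqrt2,\text{ with $a=2$ if $m=3$}.
\]
If $u'\in U$ has the pair $(a',b')$, then
\begin{equation}\label{eq:gram}
\big((\al_u)_D,(\al_{u'})_D\big)=\frac{2(aa'+bb')+c(ab'+a'b)}{4-c^2}\ge1 .
\end{equation}
Indeed, the numerator is at least $4$ if $m=3$. If $m\ge4$, the numerator is at least $2\sqrt2$ and the denominator is at most $2$. Taking $u'=u$, we obtain the following values of $-|\al_u^D|^2=|(\al_u)_D|^2-2$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $a,b\ge1$ & $b=0$\\
\hline
$m=3$ & $0$ if $a=b=1$; otherwise $>0.9$ & $2/3$\\
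$m=4$ & $>1.4$ & $0$ if $a=\sqrt2$; otherwise $>0.6$\\
$m=5$ & $>2$ & $>0.89$ if $a=\sqrt2$; otherwise $>1.7$\\
$m\ge6$ & $>2$ & $\ge2$\\
\hline
\end{tabular}
\end{center}

Every positive root $\ga=\sum n_u\al_u$ is obtained from a simple root by a sequence of simple reflections, each of which increases one coefficient \cite[\S4.6]{BB}. When $n_u$ first becomes nonzero, it is equal to $\sum_{r\neq u} c_{ur}n_r$. It follows, as in \cite{Brink}, that the support of $\ga$ is connected, that its nonzero coefficients are at least $1$, and that $n_un_r\ge c_{ur}$ for distinct $u,r$ in the support.

\begin{lemma}\label{lem:norm}
Let $\ga$ be a root with $\ga\notin V_D$ and $\ga_D\ne0$. Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $|\ga^D|^2\le-2$, or else $m=3$ and $|\ga^D|^2\le-2/3$;
\item[\rm(ii)] some element of $W_Z$ sends $\ga$ into $\Phi_{D\cup\{u\}}$, for some $u\in U$.
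\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\ga=\sum n_u\al_u$ is positive. The group $W_Z$ fixes $V_D$ pointwise, and $\ga\notin\Phi_Z$, so the orbit $W_Z\ga$ consists of positive roots. Replacing $\ga$ by a root of least depth in this orbit, we may assume that $(\ga,\al_r)\le0$ for all $r\in Z$. Then
\begin{equation}\label{eq:norm}
|\ga^D|^2=\sum_{u\notin D}n_u(\ga^D,\al_u^D)\le\sum_{u\in U}\sum_{u'\notin D}n_un_{u'}(\al_u^D,\al_{u'}^D).
\end{equation}
For $u\ne u'$, we have $(\al_u^D,\al_{u'}^D)=-c_{uu'}-((\al_u)_D,(\al_{u'})_D)$. By \eqref{eq:gram} and the table, no term on the right of \eqref{eq:norm} is positive.

The support of $\ga$ is connected, so it contains some $u\in U$. If it contains another $u'\in U$, then the terms $(u,u')$ and $(u',u)$ are each at most $-1$, and (i) holds. Suppose that it does not, and that (ii) fails. Then the support contains some $r\in Z$ adjacent to $u$. If $m_{ur}\ge4$, the term $(u,r)$ is at most $-c_{ur}^2\le-2$. If $m_{ur}=3$, then non-obtuseness forces $m_{us}$ or $m_{ut}$ to be infinite, so the term $(u,u)$ is at most $2-8/(4-c^2)$. In both cases, (i) holds.
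\end{proof}

\begin{prop}\label{prop:obtuse}
If $\{\al,\be,\ga\}$ are linearly independent roots whose pairwise inner products all have absolute value less than $2$, then
\[
(\al,\be)(\be,\ga)(\ga,\al)\le0 .
\]
\end{prop}

\begin{proof}
Suppose not. After changing signs and renaming, all three inner products are positive and $(\al,\be)$ is the smallest. By Lemma \ref{lem:ranktwo}, we may assume that $\al,\be\in\Phi_D$, with $D$ as above. The angle $\varphi$ between $\al$ and $\be$ is an acute multiple of $\pi/m$.

The coefficient of $\al$ in $\ga_D$ is a positive multiple of $2(\ga,\al)-(\al,\be)(\ga,\be)$, which is positive, and the same is true with $\al$ and $\be$ exchanged. So $\ga_D$ lies strictly between $\al$ and $\be$, and it makes an angle of at most $\varphi/2$ with one of them. This gives $\sqrt2\,|\ga_D|\cos(\varphi/2)<2$, or equivalently
\begin{equation}\label{eq:tan}
-|\ga^D|^2<2\tan^2(\varphi/2).
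\end{equation}
The right hand side is always less than $2$. It equals $2/3$ if $m=3$, and it is less than $0.35$ if $m=4$ and less than $1.06$ if $m=5$.

By Lemma \ref{lem:norm}, we may assume that $\ga\in\Phi_{D\cup\{u\}}$ for some $u\in U$, so that $\ga^D=n_u\al_u^D$ with $|n_u|\ge1$. Comparing \eqref{eq:tan} with the table leaves only
\[
(m;a,b)=(3;1,1),\quad(4;\sqrt2,0),\quad(5;\sqrt2,0).
\]

In the first two cases, $|\al_u^D|^2=0$ and $(\al_u)_D$ is a root of $\Phi_D$, so every root of $\Phi_{D\cup\{u\}}$ projects to a root of $\Phi_D$. However, $\varphi=\pi/m$ in these cases, so no root lies strictly between $\al$ and $\be$.

In the third case, \eqref{eq:tan} gives $|n_u|<\sqrt2$. A sequence of reflections that builds the positive root $\pm\ga$ must then start at $\al_u$. In the orbit $W_D\al_u$, the coefficient of $\al_s$ is $0$, $\sqrt2$ or $\sqrt2c^2$, and applying $u$ increases the coefficient of $\al_u$ only in the last case, when it becomes $2c^2-1>4$. It follows that $\pm\ga\in W_D\al_u$. The inner products of $\al_u$ with the positive roots of $\Phi_D$ are $0$, $-\sqrt2$ and $-\sqrt2c<-2$, and the value $-\sqrt2$ is taken only on $\al_s$ and $\al_s+c\al_t$. Hence $(\al,\be)=(\al_s,\al_s+c\al_t)=2-c^2<0$, a contradiction.
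\end{proof}

\begin{cor}\label{cor:right}
Let $\be,\ga,\ga'$ be linearly independent roots with $(\be,\ga')=0$, and suppose that $|(\be,\ga)|$ and $|(\ga,\ga')|$ lie in $(0,2)$. Then both of these numbers are at least $\sqrt2$.
\end{cor}

\begin{proof}
Proposition \ref{prop:obtuse}, applied to $\ga$, $\sigma_\be\ga$ and $\ga'$, gives $2-(\be,\ga)^2\le0$. The other inequality follows by exchanging $\be$ and $\ga'$.
\end{proof}

\section{The $\bfa$-function}\label{sec:a}

In Section \ref{sec:a}, we fix a stub $w=xw_Q$ and estimate the set $X$ of Theorem \ref{thm:double}. We call the components of $Q$ \emph{blocks}. A vector is \emph{antidominant in} a block $D$ if its inner products with the simple roots of $D$ are at most $0$. Since all components of spherical sets have size at most $2$, Lemma \ref{lem:flat} applies to $w$.

\begin{lemma}\label{lem:oneblock}
In each $W_Q$-orbit of roots, there is at most one block $D$ such that some member of $N(x)$ in the orbit fails to be antidominant in $D$.
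\end{lemma}

\begin{proof}
The set $N(x)$ is disjoint from $\Phi_Q$, so we need only consider orbits of positive roots outside $\Phi_Q$. Let $\be^-$ be the member of the orbit that is antidominant in every block, and suppose that $\be\in N(x)$ lies in the orbit and is not antidominant in $D$. We can pass from $\be$ to $\be^-$ by reflections that each subtract a positive multiple of a simple root of $Q$, dealing with $D$ last. The last step starts at $s\be^-$, where $s\in D$ and $a=-(\be^-,\al_s)>0$. Since $x$ sends the simple roots of $Q$ to positive roots, we have $s\be^-\in N(x)$.

If the same happens in a second block, with $s'$ and $a'$, then Corollary \ref{cor:imag} (i) gives
\[
2-a^2-a'^2=(s\be^-,s'\be^-)>-2 .
\]
The connected set $\{\al_s,\al_{s'},\be^-\}$ then has a positive definite Gram matrix, contrary to Lemma \ref{lem:ranktwo}.
\end{proof}

Now fix $y\in W_Q$ of full support, and let $y_D$ be its component in the block $D$. For $0\le\tau\le1$, define a linear functional on $V$ by
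\[
z_\tau(\la)=(1-\tau)\hgt(x\la)+\tau\hgt(xy\la).
\]

\begin{lemma}\label{lem:common}
Let $\be\in N(x)\cap N(xy)$.
\begin{itemize}
\item[\rm(i)] There is exactly one block $D$ with $\be_D\ne0$, and $|D|=2$. We say that $\be$ \emph{belongs to} $D$.
\item[\rm(ii)] Let $m=\ell(w_D)$ and $l=\ell(y_D)\geq2$. As $\tau$ increases, $z_\tau$ changes sign on the roots of $N(y_D)$ one at a time, say in the order $\ga_1,\dots,\ga_l$. The roots $\ga_1$ and $-y\ga_l$ are simple, and $(\ga_i,\ga_{i+1})=2\cos(\pi/m)$.
\item[\rm(iii)] The numbers $b_i=(\be,\ga_i)$ satisfy $2>b_i\ge0\ge b_{i+1}>-2$ for $1\le i<l$, and no two consecutive ones are zero.
\item[\rm(iv)] Either $l=2$, or $l=3$ and $b_2=0$. If $m=3$, then $l=2$ and $b_1b_2\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $\be$ and $y\be$ lie in $N(x)$. An element of full support fixes no nonzero antidominant vector, so if $\be_D\ne0$, then $\be$ and $y\be$ are not both antidominant in $D$. By Lemma \ref{lem:oneblock}, there is at most one such $D$. We have $z_\tau(\be)<0$, whereas $z_\tau(\be^Q)=\hgt(x\be^Q)\ge0$ by Lemma \ref{lem:flat}. Hence
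\begin{equation}\label{eq:neg}
z_\tau(\be_Q)<0\qquad\text{for all }0\le\tau\le1 .
\end{equation}
This shows that $\be_Q\ne0$. It also excludes $|D|=1$, since in that case $z_{1/2}(\be_D)=0$. This proves (i).

By \eqref{eq:neg}, the segment formed by the restrictions of the $z_\tau$ to $V_D$ avoids the origin. It starts in the fundamental chamber of $W_D$ and passes through consecutive chambers, which proves (ii).

The roots $\be$ and $\ga_i$ lie in $N(xy)$, and the roots $y\be$ and $-y\ga_i$ lie in $N(xy^{-1})$. Corollary \ref{cor:imag} (i) therefore gives $|b_i|<2$, and Proposition \ref{prop:obtuse} gives $b_ib_{i+1}\le0$. For some $\tau$, the functional $z_\tau$ is positive on $-\ga_i$ and $\ga_{i+1}$, which form a simple system for $\Phi_D$. If $b_i\le0\le b_{i+1}$, then $\be_D$ is dominant for this simple system, so it is a nonnegative combination of $-\ga_i$ and $\ga_{i+1}$. This contradicts \eqref{eq:neg}, and (iii) follows.

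By (iii), we have $b_i=0$ for $1<i<l$, so $l\le3$. If $m=3$, then $(\ga_i,\ga_{i+1})=1$, and Corollary \ref{cor:right} shows that no $b_i$ is zero.
\end{proof}

\begin{rmk}\label{rmk:symmetry}
The situation of Lemma \ref{lem:common} has a symmetry. It replaces $y$ by $y^{-1}$, $\be$ by $y\be$, $\ga_i$ by $-y\ga_{l+1-i}$, and $b_i$ by $-b_{l+1-i}$.
\end{rmk}

\begin{prop}\label{prop:count}
Let $X_D\subseteq N(x)\cap N(xy)$ be a nonempty intersecting set of roots that belong to $D$, and keep the notation of Lemma \ref{lem:common}. Then $|X_D|\le2$, and at most one root of $X_D$ has $b_1>0>b_l$. If $l=3$ or $m=3$, then $|X_D|=1$. In all cases,
\[
\ell(y_D)+|X_D|\le\ell(w_D).
\]
\end{prop}

\begin{proof}
Write $\ga_1=\al_s$. Let $\be,\be'\in X_D$ be distinct, with associated numbers $b_i$ and $b_i'$. We first prove two claims.

(1) \emph{If $\be,\be',\ga_1$ are linearly independent and $(\be,\be')\le0$, then their span is positive definite.}
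Since $b_1,b_1'\ge0$, the roots $s\be$ and $s\be'$ lie in $N(x)$. The vectors $\xi=\be+s\be$ and $\xi'=\be'+s\be'$ are orthogonal to $\ga_1$, and $(\xi,\xi')=4(\be,\be')-2b_1b_1'\le0$. The form is positive on the nonzero nonnegative combinations of $\xi$ and $\xi'$ by Corollary \ref{cor:imag} (i). It is positive on combinations with coefficients of opposite sign because $(\xi,\xi')\le0$. This proves (1).

(2) \emph{If $b_1,b_1'>0$, then $\ga_1\in\Span(\be,\be')$. If $b_l,b_l'<0$, then $\ga_l\in\Span(\be,\be')$.}
If the first statement fails, Proposition \ref{prop:obtuse} gives $(\be,\be')\le0$, and (1) contradicts Lemma \ref{lem:ranktwo}. The second statement follows by Remark \ref{rmk:symmetry}.

Since $\be\notin V_D$, the plane $\Span(\be,\be')$ cannot contain both $\ga_1$ and $\ga_l$. By (2), at most one root of $X_D$ has $b_1>0>b_l$. By Lemma \ref{lem:common} (iv), this settles the cases $l=3$ and $m=3$.

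Now let $l=2$. Two roots of $X_D$ with $b_2=0$ would span a plane that contains $\ga_1$ and is orthogonal to $\ga_2$, which is impossible. Similarly, at most one root has $b_1=0$. If $|X_D|>2$, then $X_D$ therefore consists of a root $\be_1\perp\ga_2$, a root $\be_2\perp\ga_1$, and a root $\be_3$ with $b_1>0>b_2$. By (2), we have
\[
\be_3=p\be_1+p'\ga_1=r\be_2+r'\ga_2 ,\qquad p',r'\neq0 .
\]
Comparing coefficients of a simple root outside $D$ shows that $p,r>0$. Each of the triples $\{\ga_1,\be_1,\be_2\}$ and $\{\be_1,\be_2,\be_3\}$ spans the $3$-dimensional space $V_D+\R\be_3$, which is not positive definite by Lemma \ref{lem:ranktwo}. By (1), the number $e=(\be_1,\be_2)$ is positive. Then $(\be_3,\be_2)=pe$ and $(\be_3,\be_1)=re$ are also positive, contrary to Proposition \ref{prop:obtuse}. Hence $|X_D|\le2$.

The final inequality follows, because $m\ge4$ whenever $l=3$ or $|X_D|=2$.
\end{proof}

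\begin{theorem}\label{thm:a}
Let $W$ be a non-obtuse Coxeter group of finite rank.
\begin{itemize}
\item[\rm(i)] If $w=xw_Q$ is a stub, then $\bfa(w)=\ell(w_Q)$.
\item[\rm(ii)] For every $g\in W$, $\bfa(g)$ is the largest length of a factor of $g$ of the form $w_J$.
\item[\rm(iii)] Every two-sided cell of $W$ contains $w_J$ for some spherical subset $J$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $y$ and $X$ as in Theorem \ref{thm:double}, and let $X_D$ be the set of roots of $X$ that belong to $D$. By Lemma \ref{lem:common} (i) and Proposition \ref{prop:count},
\[
\bfa(w)\le\sum_D\big(\ell(y_D)+|X_D|\big)\le\sum_D\ell(w_D)=\ell(w_Q).
\]
Every factor $w_J$ of an element $g$ satisfies $\ell(w_J)\le\bfa(g)$, so (i) holds. By Lemma \ref{lem:stub} (i), each $g$ has a stub $xw_Q$ as a prefix with $g\sim_R xw_Q$. By (i) and Theorem \ref{thm:lusztig} (ii), we have $xw_Q\sim_L w_Q$. This proves (ii) and (iii).
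\end{proof}

\section{One-sided cells}\label{sec:onesided}

In Section \ref{sec:onesided}, we show that the estimate of Proposition \ref{prop:count} is strict when $y_D\ne w_D$, and we deduce that stubs parametrize right cells.

By a \emph{dihedral subsystem of order $q\ge3$}, we mean a set $\Theta$ of $2q$ roots that is the intersection of $\Phi$ with a positive definite plane. The set $\Theta^+=\Theta\cap\Phi^+$ is a positive system of $\Theta$, and any simple root of $\Phi$ that lies in $\Theta$ is simple in $\Theta$.

\begin{lemma}\label{lem:descent}
Let $\Theta$ be a dihedral subsystem with simple roots $\al_s$ and $\theta$, and suppose that $\Theta^+\subseteq N(g)$. Then there exists $u\in\RR(g)$ with $(\theta+s\theta,\al_u)>0$.
\end{lemma}

\begin{proof}
The vector $\xi=\theta+s\theta=\sum n_u\al_u$ satisfies $\xi\ge0$, $\xi\perp\al_s$ and $|\xi|^2>0$. We can therefore choose $u\ne s$ with $n_u>0$ and $(\xi,\al_u)>0$. The vectors $\zeta_r=\al_r+\frac12c_{rs}\al_s$, for $r\ne s$, have pairwise inner products at most $0$, and $\xi=\sum_{r\ne s}n_r\zeta_r$. Hence $0<(\xi,\zeta_u)\le n_u|\zeta_u|^2$, which shows that $c_{su}<2$. Also $(\theta,\al_u)>0$, because $(\xi,\al_u)\le2(\theta,\al_u)$.

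If $\al_u\in\Theta$, then $u\in\RR(g)$ and we are done, so assume that $\al_s,\theta,\al_u$ are linearly independent. If $c_{su}=0$, let $K=\{s,u\}$; then $|\theta^K|^2\le0$ by Lemma \ref{lem:ranktwo}. If $c_{su}>0$, let $K=\{u\}$; then Proposition \ref{prop:obtuse} forces $(\theta,\al_u)\ge2$, so again $|\theta^K|^2\le0$. In either case, $\theta^K=\la-\kappa\al_u$, where $\kappa>0$ and $\la$ is $\xi/2$ or $\theta$. We have $\hgt(g\la)<0$, and $g\theta^K\ge0$ by Corollary \ref{cor:imag} (ii). It follows that $g\al_u<0$.
\end{proof}

The next proof uses Deodhar's elementary moves between parabolic subsets \cite{Deodhar}.

\begin{lemma}\label{lem:slide}
Let $J$ be spherical, and let $s\in J$ commute with all of $J$. Let $\Theta$ be a dihedral subsystem of order $q$ that contains $\al_s$ and is orthogonal to $V_{J\setminus\{s\}}$. If $\Phi_J^+\cup\Theta^+\subseteq N(g)$, then $\bfa(g)\ge\ell(w_J)-1+q$.
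\end{lemma}

\begin{proof}
We use induction on $\ell(g)$. Take $u$ as in Lemma \ref{lem:descent}. Then $u\notin J$, and $K=J\cup\{u\}$ is contained in $\RR(g)$, so it is spherical. If $\al_u\in\Theta$, then $w_K$ is a factor of $g$ of the required length.

Suppose that $\al_u\notin\Theta$. If $\Phi_K$ contained $\Theta$, then $\Theta$ would be a component of $\Phi_K$. This is impossible, because $\al_u$ is not orthogonal to $\Theta$. Hence $\Theta\cap\Phi_K=\{\pm\al_s\}$. The element $\nu=w_Kw_J$ sends the simple roots of $J$ to simple roots, and $N(\nu)=\Phi_K^+\setminus\Phi_J^+$ is contained in $N(g)$ and disjoint from $\Theta$. So $g\nu^{-1}$ is a proper prefix of $g$, and it satisfies the hypotheses with respect to $\nu J\nu^{-1}$, $\nu s\nu^{-1}$ and $\nu\Theta$. The result follows by induction.
\end{proof}

\begin{cor}\label{cor:neighbour}
Let $w=xw_Q$ be a stub, let $D$ be a block of size $2$, and let $s\in D$. Suppose that $\be\in N(x)$ is orthogonal to all other blocks, that $\be$ and $\al_s$ lie in a dihedral subsystem $\Theta$ of order $q$, and that $(\be,\al_s)=2\cos(\pi/q)$. Then $q<\ell(w_D)$.
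\end{cor}

\begin{proof}
The simple roots of $\Theta$ are $\al_s$ and $s\be$. Let $J=(Q\setminus D)\cup\{s\}$. The proper prefix $g=xw_J$ of $w$ sends $s\be$ and $\Phi_J^+$ to negative roots. Lemma \ref{lem:slide} and Theorem \ref{thm:a} (i) now give
\[
\ell(w_Q)-\ell(w_D)+q\le\bfa(g)<\bfa(w)=\ell(w_Q).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:duflo}
Let $w=xw_Q$ be a stub in a non-obtuse Coxeter group of finite rank. Then the distinguished involution in the right cell of $w$ is $xw_Qx^{-1}$, and its length is $2\ell(x)+\ell(w_Q)$.
\end{theorem}

\begin{proof}
We first claim that $\ell(y_D)+|X_D|<\ell(w_D)$ whenever $y_D\ne w_D$. If not, Proposition \ref{prop:count} shows that $(m,l,|X_D|)$ is $(3,2,1)$, $(4,3,1)$ or $(4,2,2)$. Using Remark \ref{rmk:symmetry} if necessary, we find $\be\in X_D$ with $b_1>0$, and with $b_2=0$ if $m=4$. Write $\ga_1=\al_s$, and let $\Theta$ be the dihedral subsystem containing $\be$ and $\al_s$, of order $q$, say. The angle between $\be$ and $\al_s$ is $j\pi/q$, where $j<q/2$.

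Suppose that $j\ge2$, and let $\eta\in\Theta^+$ make the angle $\pi/q$ with $\al_s$. Then $(\eta,\be)>0$, and $\be=p\eta-p'\al_s$ with $p>p'\ge1$. The number
\[
e=(\eta,\ga_2)=\big(b_2+2p'\cos(\pi/m)\big)/p
\]
lies in $(-2,2)$. Proposition \ref{prop:obtuse}, applied to $\{\eta,\ga_1,\ga_2\}$, gives $e\le0$. Hence $b_2<0$ and $m=3$. Applied to $\{\eta,\be,\ga_2\}$, it now gives $e\ge0$. So $e=0$, which contradicts Corollary \ref{cor:right} because $(\ga_1,\ga_2)=1$.

We conclude that $j=1$ and $b_1=2\cos(\pi/q)$. If $m=4$, then $b_1\ge\sqrt2$ by Corollary \ref{cor:right}. In every case, then, $q\ge m$. This contradicts Corollary \ref{cor:neighbour}, and proves the claim.

Let $k=\bfa(w)=\ell(w_Q)$. By the claim and Proposition \ref{prop:CH}, if $y\ne w_Q$ has full support, then all the coefficients of $v^{\ell(y)}T_{xy}T_{x^{-1}}$ in the standard basis have degree less than $k$. If $y=w_Q$, then Proposition \ref{prop:count} shows that $N(x)\cap N(xy)$ is empty. So $z=xw_Qx^{-1}$ has the stated length, and $T_wT_{x^{-1}}=T_z$. Proposition \ref{prop:double} now reads
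\[
C_wC_{w^{-1}}=v^kC_z+O(2k-1).
\]
Comparing $(d,d)$ entries and using Lemma \ref{lem:degrees} (iii), we obtain $\deg h_{z,d,d}=k$. By Theorem \ref{thm:lusztig} (iv), this means that $z=d$.
\end{proof}

\begin{theorem}\label{thm:stubs}
Let $W$ be a non-obtuse Coxeter group of finite rank.
\begin{itemize}
\item[\rm(i)] Each right cell contains exactly one stub, and this stub is a prefix of every element of the cell.
\item[\rm(ii)] Each $g\in W$ has a unique shortest prefix that has a factor $w_J$ of length $\bfa(g)$. Two elements lie in the same right cell if and only if these prefixes agree.
\item[\rm(iii)] Each right cell is connected under right multiplication by elements of $S$, and each left cell is connected under left multiplication.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:stub} (i) and Theorem \ref{thm:a}, it suffices to show that two stubs $w=xw_Q$ and $w'=x'w_{Q'}$ in the same right cell are equal. By Theorem \ref{thm:duflo}, we have
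\[
d=xw_Qx^{-1}=x'w_{Q'}x'^{-1},
\]
and $\ell(x)=\ell(x')$. We use induction on $\ell(x)$, the case $\ell(x)=0$ being clear. If $s\in\LL(x)\cap\LL(x')$, then $sw$ and $sw'$ are stubs, and their right cells both contain $sds$, so $sw=sw'$ by induction. We may therefore assume that $\LL(x)$ and $\LL(x')$ are disjoint and nonempty, and we will derive a contradiction.

Write $I(g)=N(g^{-1})$, $\Psi=x\Phi_Q$ and $\Psi'=x'\Phi_{Q'}$. Since the lengths add, we have
\begin{equation}\label{eq:inv}
I(w)=I(x)\sqcup\Psi^+,\qquad I(d)=I(w)\sqcup(-d)I(x),
\end{equation}
and likewise for $w'$. The map $-d$ permutes the simple roots of each component of $\Psi$. It does so nontrivially exactly on the dihedral components of odd order. On such a component, $d$ acts as the reflection in the \emph{middle root}, which is the root that is a positive multiple of the sum of the two simple roots. The roots negated by $d$ are the middle roots, their negatives, and the roots of the remaining components. The same statements hold for $\Psi'$.

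Choose $s\in\LL(x)$. Since $\LL(w)=\LL(w')$ and $s\notin\LL(x')$, the root $\al_s$ is a simple root of $\Psi'$. By \eqref{eq:inv}, the root $\theta=-d\al_s$ is not in $I(w)$, so $\theta\ne\al_s$. Hence $\al_s$ and $\theta$ are the simple roots of a component $\Theta'$ of $\Psi'$ of odd order $m'$, with middle root $\ga'$, say.

Lemma \ref{lem:descent}, applied to $w'^{-1}$, gives $u\in\LL(w')=\LL(w)$ with $(\theta+s\theta,\al_u)>0$. If $\al_u$ were in $\Psi'$, it would be equal to $\theta$, which is not in $I(w)$. Hence $\al_u\notin\Psi'$ and $u\in\LL(x')$. By symmetry, $\al_u$ is a simple root of a component $\Theta$ of $\Psi$ of odd order $m$, with middle root $\ga$, say. The order $q=m_{su}$ is finite, because $s,u\in\LL(w)$. Note that the only roots negated by $d$ that are not orthogonal to $\al_u$ are $\pm\ga$, and the only ones not orthogonal to $\al_s$ are $\pm\ga'$.

Suppose that $\ga\ne\ga'$. Since $\theta=-\al_s+(\al_s,\ga')\ga'$, we have $(\theta,\al_u)=c_{su}$, and so
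\[
0<(\theta+s\theta,\al_u)=c_{su}\big(2-2\cos(\pi/m')\big).
\]
Thus $0<c_{su}<2$. The inner products among the independent roots $\al_s$, $\theta$ and $\al_u$ are $-2\cos(\pi/m')$, $c_{su}$ and $-c_{su}$, contrary to Proposition \ref{prop:obtuse}.

It follows that $\ga=\ga'$. The roots $\al_s$, $\al_u$ and $\ga$ are independent and connected, so their span is not positive definite. The angles between them are
\[
\pi-\frac{\pi}{q},\qquad\frac\pi2-\frac{\pi}{2m},\qquad\frac\pi2-\frac{\pi}{2m'} .
\]
These cannot be the sides of a nondegenerate spherical triangle, so the first is at least the sum of the other two. This gives $q\ge\min(m,m')$. The roles of $(w,s)$ and $(w',u)$ are now symmetric, so we may assume that $q\ge m$.

Let $\be=-x^{-1}\al_s\in N(x)$, and write $x^{-1}\al_u=\al_r$. Then $r$ lies in a block $D$ of $Q$ with $\ell(w_D)=m$. The roots $\be$ and $\al_r$ lie in a dihedral subsystem of order $q$, and $(\be,\al_r)=2\cos(\pi/q)>0$. If $\be$ is not orthogonal to some other block, then that block has odd order and $\be$ is orthogonal to its middle root. In that case $\be$ is antidominant neither in that block nor in $D$, contrary to Lemma \ref{lem:oneblock}. Corollary \ref{cor:neighbour} therefore applies and gives $q<m$. This is the required contradiction.
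\end{proof}

\begin{exa}
Let $W$ have type $\widetilde C_2$, with $m_{rs}=m_{st}=4$ and $m_{rt}=2$. By Theorem \ref{thm:a} (ii), the stubs are as follows:
\begin{itemize}
\item the identity, and the generators $r$, $s$, $t$;
\item the elements $x\cdot rt$ for $x\in\{1,s,rs,ts\}$, of $\bfa$-value $2$;
\item the elements $x\cdot rsrs$ for $x\in\{1,t,st,rst\}$, and their images under $r\leftrightarrow t$, of $\bfa$-value $4$.
\end{itemize}
This recovers the $16$ one-sided cells found by Lusztig \cite{LusI}.
\end{exa}

\section*{Concluding remarks}

The hypothesis on $W$ is exactly what Proposition \ref{prop:obtuse} requires. If $m_{rt}=2$, $m_{rs}=3$ and $3\le m_{st}<\infty$, then the roots $\al_s$, $r\al_s$ and $\al_t$ violate its conclusion. Some hypothesis is also needed in Theorem \ref{thm:a}: in type $D_4$ there is a cell of $\bfa$-value $7$, but no $w_J$ has length $7$.

Theorem \ref{thm:double} holds in every Coxeter group of finite rank. Its weakness is that it counts all the terms of $T_{xy}T_{x^{-1}}$ separately, although their contributions may cancel on the cell module. To prove Lusztig's conjecture for the groups $Y_{a,b,c}$ by this method, one would need a version of Proposition \ref{prop:CH} that takes these cancellations into account. The group $E_{10}=Y_{1,2,6}$ seems a natural test case.

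For an even Coxeter group, the parameters of the Hecke algebra can be chosen independently for each generator. It would be interesting to extend Theorems \ref{thm:a} and \ref{thm:stubs} to this setting. Sections \ref{sec:triangles} and \ref{sec:a} are mostly about roots, but Section \ref{sec:double} uses positivity and the properties P1--P15.

\end{document}
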